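\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Almost every intersection size is avoidable\\ in $\AG(n,q)$ for $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which $m$ does every $m$-element subset of $\AG(n,q)$ meet some $k$-dimensional affine subspace in exactly $t$ points? Kovács and Nagy posed this as the $q$-analogue of a problem of Erdős, Füredi, Rothschild and T. Sós. For $q=2$ they conjectured that almost every $m$ has this property, whatever $k$ and $t$ are. We prove that the opposite happens over every other finite field. If $q\ge3$ and $k$ is large, then for all but $q^{(1-c)k}$ values of $t$, where $c=c(q)>0$, not a single $m$ has the property in any dimension $n>k$.

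For $q\ge4$ we also determine exactly which pairs $(k,t)$ are forced by almost every size, and for $q\ge 8$ we show that no nontrivial pair is forced by more than a $4/q$ fraction of the sizes. The constructions use flats placed along subspace evasive sets, a random set and one quadric.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $m$ points in the affine space $\AG(n,q)$. What does the number $m$ alone tell us about the way $S$ meets the affine subspaces of dimension $k$? Following Kovács and Nagy \cite{KN}, we call these subspaces \textit{$k$-flats}, and a $k$-flat with exactly $t$ points of $S$ is a \textit{$[k,t]$-flat}. If every $m$-element set has a $[k,t]$-flat, we say that $m$ \textit{forces} $[k,t]$ and write $[n,m]_q\to[k,t]$.

The question goes back to graph theory. Erdős, Füredi, Rothschild and T. Sós \cite{EFRS} asked which edge numbers of an $n$-vertex graph force an induced subgraph with $k$ vertices and $t$ edges. They showed that, with finitely many exceptional pairs $(k,t)$, these edge numbers have upper density at most $2/3$. He, Ma and Zhao \cite{HMZ} lowered the bound to $1/2$. Axenovich and Weber \cite{AW} found infinitely many pairs which, for large $n$, are not forced by any edge number at all, and called them \textit{absolutely avoidable}. For hypergraph versions see \cite{ABCW,Weber}.

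Kovács and Nagy studied the affine problem over the binary field. They proved that a positive proportion of the sizes force $[k,t]$ when $t=2^i$ or $t=3\cdot2^i$ with $1\le i\le k-2$, and they proposed the following.

\begin{conj}[Kovács and Nagy, \cite{KN}]\label{conj}
For all $k\geq 1$ and $0\le t\le2^k$, the proportion of the sizes $m$ with $[n,m]_2\to[k,t]$ tends to $1$ as $n\to\infty$.
\end{conj}

They also constructed sets without $[k,t]$-flats, by combining unions of flats with \textit{subspace evasive sets}, which have few points in every flat of a given dimension. Further binary constructions, from codes and from independent sets of graphs, appear in \cite{Kovacs,KN2}.

The case $q>2$ was left aside in \cite{KN}, with the remark that density results seem much harder there. The pair $[1,3]$ over $\ff_3$ is already the cap set problem \cite{CLP,EG}. For the trivial values $t=0$ and $t=q^k$, a theorem of Furstenberg and Katznelson \cite{FK} shows that almost every size is forcing. The closest work on other values of $t$ is that of Héger and Nagy \cite{HN} on lines in projective planes of order $q$. They obtain sets of all or almost all sizes without a $t$-secant, provided that $t$ is not close to $0$ or $q+1$. For fixed $q>2$ and growing dimension, we know of no earlier example of a pair that a positive proportion of the sizes fail to force.

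In this paper we treat every $q\ge3$. We make no claim about $q=2$.

\subsection{Our main results}

We use the terminology of \cite{KN}, keeping $q$ in the notation.

\begin{definition}
For $1\le k\le n$ and $0\le t\le q^k$, the \textit{spectrum} and its \textit{density} are
$$Sp_q(n;k,t)=\{0\le m\le q^n:[n,m]_q\to[k,t]\},\qquad \rho_q(n;k,t)=\frac{|Sp_q(n;k,t)|}{q^n}.$$
The \textit{profile} $\mathrm{pf}_k(S)$ of a set $S$ is the set of the numbers $|S\cap F|$, where $F$ is a $k$-flat.
\end{definition}

Our main theorem says that for $q\ge3$ almost every pair is absolutely avoidable.

\begin{theorem}\label{main}
For every prime power $q\ge3$ there are $c>0$ and $k_0$ with the following property. If $k\ge k_0$, then all but at most $q^{(1-c)k}$ of the integers $0\le t\le q^k$ satisfy
$$Sp_q(n;k,t)=\emptyset\qquad\text{for every }n>k.$$
\end{theorem}

The range $n>k$ is best possible, since $Sp_q(k;k,t)=\{t\}$. The theorem covers every size, including $m=tq^{n-k}$, for which $t$ is exactly the average intersection size. It also carries over to projective spaces.

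\begin{corollary}\label{proj}
Let $q\ge3$ and $k\ge k_0$. For all but at most $2q^{(1-c)k}$ values of $t$ and for every $n>k$, the space $\PG(n,q)$ has subsets of every size which meet no $k$-dimensional subspace in exactly $t$ points.
\end{corollary}

The constructions of \cite{KN} give sets with a small profile when $m$ is close to a number with few nonzero binary or signed binary digits. The main step towards Theorem \ref{main} is that for $q\ge3$ such sets exist in all sizes.

\begin{theorem}\label{profile}
For every prime power $q\ge3$ there are $c>0$ and $k_0$ such that, whenever $n\ge k\ge k_0$ and $0\le m\le q^n$, some $m$-element set $S\subseteq\AG(n,q)$ has $|\mathrm{pf}_k(S)|\le q^{(1-c)k}$.
\end{theorem}

Our remaining results concern every individual pair $(k,t)$. The first describes when the conclusion of Conjecture \ref{conj} holds over a larger field.

\begin{theorem}\label{densityone}
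Let $k\ge1$ and $0\le t\le q^k$.
\begin{enumerate}[label=(\roman*)]
\item For $q\ge4$, we have $\rho_q(n;k,t)\to1$ as $n\to\infty$ if and only if $t\in\{0,q^k\}$, or $q=4$ and $t=4^k/2$.
\item For $q=3$, we can have $\rho_3(n;k,t)\to1$ only if $t=(3^k\pm3^j)/2$ for some $0\le j\le k$. The limit is $1$ for $j=k$ and for $j=k-1$.
\end{enumerate}
\end{theorem}

The second is the counterpart of the uniform bounds in \cite{EFRS,HMZ}.

\begin{theorem}\label{uniform}
\begin{enumerate}[label=(\roman*)]
\item If $q\ge8$ and $0<t<q^k$, then $\rho_q(n;k,t)\le4/q$ for all $n\ge k$.
\item If $q\ge3$ and $1\le\ell\le k$, then $\liminf_{n\to\infty}\rho_q(n;k,q^{k-\ell})\ge1/(q^\ell-1)$.
\end{enumerate}
\end{theorem}

Taking $\ell=1$ shows that the bound in (i) is sharp up to a factor of $4$.

Let us outline the proof of Theorem \ref{main}. We start from an observation of \cite{KN}: if $S$ is a disjoint union of flats, then $|S\cap F|$ is a sum of powers of $q$, one for each flat that $F$ meets. In the lexicographic arrangement used there, $F$ can meet up to $q-1$ of the flats per dimension. We place the flats along an evasive set, so that $F$ meets at most $3/2$ of them per dimension. When $q\ge3$, this is too few to produce runs of the digit $q-1$ as often as they occur in a typical $t$. The leading digits of $m$ are represented separately, by a random set. This settles all sizes except those for which $m/q^n$ is close to $t/q^k$. For these we pass to a subspace in which the two ratios separate. If they are too close for that, we first separate them with a quadric, whose size has a digit that no $k$-flat can reproduce.

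Section \ref{prelim} contains the tools and the small cases $k=1$, $q\le4$. In Section \ref{smallprofile} we construct sets with a small profile and prove Theorem \ref{profile}. Theorem \ref{main} and Corollary \ref{proj} are proved in Section \ref{mainsection}, and Theorems \ref{densityone} and \ref{uniform} in Section \ref{densitysection}. We close with some open problems.

\section{Preliminaries, small cases}\label{prelim}

\subsection{Notations and tools}

Throughout, $q\ge3$ is a fixed prime power and we identify $\AG(n,q)$ with $\ff_q^n$. The \textit{density} of $S$ in a flat $F$ is $|S\cap F|/|F|$. The distance from a real number $x$ to the nearest integer is $\|x\|$. We write $s_q(N)$ for the sum of the base $q$ digits of $N\ge0$. Carrying only lowers the digit sum, so $s_q(N+N')\le s_q(N)+s_q(N')$.

A \textit{cell of depth $i$} is a set $\{v\}\times\ff_q^{n-i}$ with $v\in\ff_q^i$. We identify it with $\ff_q^{n-i}$ when convenient. For a flat $F$, let $e_i(F)$ be the dimension of the projection of $F$ to the first $\min(i,n)$ coordinates. We will constantly use the following fact:
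\begin{equation}\label{cell}
\text{a cell of depth $i$ meets $F$ in $\emptyset$ or in a flat of dimension $\dim F-e_i(F)$.}
\end{equation}
Taking complements gives, as in \cite{KN},
\begin{equation}\label{compl}
m\in Sp_q(n;k,t)\iff q^n-m\in Sp_q(n;k,q^k-t).
\end{equation}

\begin{lemma}\label{moments}
Let $S\subseteq\ff_q^n$ have density $\alpha$, where $n\ge1$, and let $X=|S\cap F|$ for a uniformly random $d$-flat $F$. Then $\mathbb EX=\alpha q^d$, $\mathbb E[X(X-1)]\le\alpha^2q^d(q^d-1)$, and
$$\mathrm{Var}(X/q^d)=\alpha(1-\alpha)\frac{q^{n-d}-1}{q^n-1}\le q^{-d}.$$
\end{lemma}

\begin{proof}
The affine group is $2$-transitive. Hence the first two moments of $X$ are the same as if $F$ were a uniformly random set of $q^d$ points.
\end{proof}

\begin{lemma}[Hoeffding, \cite{Hoeffding}]\label{hoeffding}
Let $X_1,\dots,X_M$ take values in an interval of length $\Lambda$, and suppose that they are independent or form a sample without replacement from a finite population. Then their average differs from its expectation by at least $\delta$ with probability at most $2\exp(-2\delta^2M/\Lambda^2)$.
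\end{lemma}

The next lemma is standard. The divisibility it implies is the quadratic case of Ax's theorem \cite{Ax}.

\begin{lemma}\label{quadric}
The number of zeros in $\ff_q^d$, $d\ge1$, of a polynomial of degree at most $2$ is a sum of at most three numbers $\pm q^i$ with $\lceil d/2\rceil-1\le i\le d$. The form $y_1z_1+\dots+y_\nu z_\nu$ has $q^{2\nu-1}+(q-1)q^{\nu-1}$ zeros in $\ff_q^{2\nu}$.
\end{lemma}

\begin{proof}
A quadratic form in $d$ variables has $q^{d-1}+\epsilon(q-1)q^{d-1-i}$ zeros for some $\epsilon\in\{0,\pm1\}$ and $0\le i\le d/2$, and the form in the statement has $\epsilon=1$ and $i=\nu$; see \cite[Section 6.2]{LN}. For a general polynomial, take the number of zeros of its quadratic homogenization in $d+1$ variables, subtract the number of those in which the new variable is $0$, and divide by $q-1$. The result is
$$q^{d-1}+\epsilon q^{d-i}-\epsilon'q^{d-1-i'}$$
with $\epsilon,\epsilon'\in\{0,\pm1\}$, $0\le i\le(d+1)/2$ and $0\le i'\le d/2$.
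\end{proof}

The following theorem is needed only in Section \ref{densitysection}.

\begin{theorem}[Furstenberg and Katznelson, \cite{FK}]\label{FK}
For all $q$, $k$ and $\delta>0$, if $n$ is large enough, then every subset of $\ff_q^n$ of density at least $\delta$ contains a $k$-flat.
\end{theorem}

As in \cite{KN}, such a statement can be applied in a quotient space.

\begin{corollary}\label{lift}
Let $\ell\le k$ and $\delta>0$, and let $n$ be large enough in terms of $q,k,\delta$. If at least a $\delta$ fraction of the $\ell$-flats are $[\ell,\tau]$-flats of $S\subseteq\ff_q^n$, then $S$ has a $[k,\tau q^{k-\ell}]$-flat.
\end{corollary}

\begin{proof}
In some parallel class, at least a $\delta$ fraction of the members are $[\ell,\tau]$-flats. They form a subset of density at least $\delta$ in the quotient $\ff_q^{n-\ell}$. This subset contains a $(k-\ell)$-flat, and we take its preimage.
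\end{proof}

\subsection{Small cases}

Over the two smallest fields under consideration, sets without $2$-secants are very rigid.

\begin{proposition}\label{small}
Suppose that $S\subseteq\ff_q^n$ has no $[1,2]$-flat.
\begin{enumerate}[label=(\roman*)]
\item If $q=3$, then the density of $S$ is $0$ or $3^{-i}$ for some $i\ge0$.
\item If $q=4$, then the density of $S$ is $\sum_{i\ge1}a_i4^{-i}$ for some $a_i\in\{0,3\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), $S$ contains the line through any two of its points, so it is empty or a flat.

For (ii) we show by induction on $n\ge1$ that $S$ or its complement lies in a hyperplane. This is clear for $n=1$. Let $n\ge2$, and suppose that both sets span the space. Choose a hyperplane $H$ spanned by points of $S$, and a point $p\in S\setminus H$. By induction $H\setminus S$ lies in a hyperplane of $H$, so $|S\cap H|\ge3\cdot4^{n-2}$. Each line joining $p$ to a point of $S\cap H$ contains at least two points of $S$ other than $p$. Hence $|S|>6\cdot4^{n-2}$. The same holds for the complement, so the density $\alpha$ of $S$ satisfies $|\alpha-\frac12|<\frac18$.

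Let $Y$ be the density of $S$ in a random hyperplane. By induction $|Y-\frac12|\ge\frac14$ always. On the other hand, Lemma \ref{moments} gives
$$\mathbb E\left(Y-\tfrac12\right)^2\le\left(\alpha-\tfrac12\right)^2+\tfrac15\alpha(1-\alpha)=\tfrac1{20}+\tfrac45\left(\alpha-\tfrac12\right)^2<\tfrac1{16},$$
a contradiction.

Thus $\alpha=(a_1+\alpha')/4$, where $a_1\in\{0,3\}$ and $\alpha'$ is the density of $S$ in a hyperplane. Iterating proves (ii), since the densities $0$ and $1$ have the required form.
\end{proof}

\section{Point sets of every size with a small profile}\label{smallprofile}

In this section we set
$$w=k+10,\qquad b=4w.$$
We first obtain two auxiliary sets by random choice. Then we construct sets of all densities below $q^{-b}$, and finally we combine the pieces to reach every density.

\subsection{Evasive sets}

The first lemma uses the first moment argument for evasive sets \cite{Guruswami,KN}. We need a version which controls all small dimensions at once.

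\begin{lemma}\label{evasive}
There is a set $E\subseteq\ff_q^b\setminus\{0\}$ of $4q^w$ points such that every linear subspace of dimension $j\le k+1$ contains at most $\frac32j$ points of $E$.
\end{lemma}

\begin{proof}
Choose $4q^w$ vectors independently and uniformly. Fix $0\le j\le k+1$ and put $M=\lfloor\frac32j\rfloor+1$, so that $M-j>M/3$. If $M$ vectors lie in a subspace of dimension $j$, then the span of some $j$ of them contains the others. For $M$ given members of our sequence, this has probability at most $\binom Mjq^{(j-b)(M-j)}\le2^Mq^{(j-b)M/3}$. The probability that it happens for some $M$ members is therefore at most
$$\left(8q^{(j-w)/3}\right)^M\le(8/27)^M.$$
Different $j$ give different $M\ge1$, so these probabilities sum to less than $1$. In a sequence avoiding all these events, the vectors are nonzero (by the case $j=0$) and distinct (by the case $j=1$).
\end{proof}

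\begin{lemma}\label{random}
Let $r$ be sufficiently large, and let $0\le m_0\le q^r/2$ and $1\le K\le q^{r/20}$ be integers. There are disjoint sets $X,Y\subseteq\ff_q^r$ with $|X|=m_0$ and $|Y|=K$ such that for every flat $A\subseteq \ff_q^r$:
\begin{enumerate}[label=(\roman*)]
\item if $\dim A\ge3r/4$, then the density of $X$ in $A$ is within $\frac12q^{-r/4}$ of $m_0/q^r$;
\item if $\dim A<3r/4$, then $|Y\cap A|<6r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the pair $(X,Y)$ uniformly at random. For a given $A$, property (i) fails with probability at most $2\exp(-q^{r/4}/2)$ by Lemma \ref{hoeffding}. Property (ii) fails with probability at most $(Kq^{-r/4})^{6r}\le q^{-6r^2/5}$. There are at most $q^{r(r+1)}$ flats, so a union bound finishes the proof.
\end{proof}

\subsection{Sets related to the base $q$ representation}

We begin with the numbers that will occur as intersection sizes. When $h$ is fixed, we say that the power $q^{h-p}$, and also the corresponding digit of a number, is in \textit{position} $p$. Thus the digits of a number below $q^h$ are in positions $1,\dots,h$, from left to right.

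\begin{definition}\label{tame}
Let $h\ge0$. An integer $N\geq 0$ is \textit{$h$-tame} if there are integers $0=u_0\le u_1\le\dots\le u_{L+1}\le h$ and a decomposition $N=N_1+\dots+N_L$ such that for each $1\le s\le L$, with $j_s=u_s-u_{s-1}$:
\begin{enumerate}[label=(\alph*)]
\item $N_s$ is a sum of at most $\frac32j_s$ powers of $q$, called the \textit{terms of level $s$};
\item the positions of these terms lie between $u_s$ and $u_{s+1}$ inclusive, and take at most four different values.
\end{enumerate}
In particular, $0$ is $h$-tame.
\end{definition}

\begin{proposition}\label{sparse}
Let $n\ge0$ and $0\le m<q^{n-b}$ be integers. There is an $m$-element set $T\subseteq\ff_q^n$ such that, for every flat $F$ of dimension $h\le k$, the number $|T\cap F|$ is the sum of an $h$-tame number and at most two powers of $q$.
\end{proposition}

\begin{proof}
We may assume $m>0$, so that $n>b$. Put $d_i=\min(iw,n)$. Grouping the digits of $m$, we can write
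$$m=\sum_{i=5}^{\lceil n/w\rceil}a_iq^{n-d_i},\qquad0\le a_i<q^w.$$
The set $T$ will consist of $a_i$ cells of depth $d_i$ for each $i$. Those with $4s<i\le4s+4$ are the \textit{cells of level $s$}, where $s\ge1$. There are fewer than $4q^w$ of them. Their depths take at most four values, all greater than $sb$ and at most $(s+1)b$.

Split the coordinates into consecutive blocks of length $b$, the last of which may be incomplete. Give the cells of level $s$ distinct labels from the set $E$ of Lemma \ref{evasive}. The cell with label $v$ is defined by prescribing $v$ in block $s$, and $0$ in all its other fixed coordinates. Cells of the same level are disjoint because their labels differ. Cells of different levels are disjoint because $0\notin E$. Hence $|T|=m$.

Now fix $F$, and put $u_s=e_{sb}(F)$ and $j_s=u_s-u_{s-1}$. By \eqref{cell}, each cell of level $s$ that meets $F$ contributes $q^{h-p}$ points, where $u_s\le p\le u_{s+1}$ and $p$ depends only on the depth of the cell. This gives condition (b).

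For (a), suppose that $F$ meets a cell of level $s$. Take the points of $F$ whose first $s-1$ blocks vanish, and project them to block $s$. We get a flat $A_s$ of dimension $j_s$, which contains the label of every cell of level $s$ that meets $F$. If $0\in A_s$, there are at most $\frac32j_s$ such labels. If $0\notin A_s$, then $A_s$ spans a linear subspace of dimension $j_s+1\le k+1$, so there are at most $\frac32j_s+\frac32$. In the latter case $F$ meets no cell of a later level, so this case occurs at most once. After setting aside at most two cells, we therefore have (a) for every level.
\end{proof}

The next lemma is where the assumption $q\ge3$ is essential. We show that in a tame number, runs of the digit $q-1$ are rarer than runs of zeros.

\begin{lemma}\label{tamecount}
There is $c_0=c_0(q)>0$ such that, for all sufficiently large $h$, at most $q^{(1-c_0)h}$ integers are $h$-tame.
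\end{lemma}

\begin{proof}
Let $N$ be $h$-tame, with the notation of Definition \ref{tame}, and put $N_0=0$. For $0\le e\le f\le h$, let $N^{(e)}$ be the sum of those $N_s$ for which $u_{s-1}\ge e$. For each $i\ge0$, at most $\frac32(f+i-e)$ terms of $N^{(e)}$ have position at most $f+i$. Indeed, they come from levels whose intervals $(u_{s-1},u_s]$ are disjoint and lie in $(e,f+i]$. Give a term in position $p$ the weight
$$\min(1,q^{f-p})=\left(1-\frac1q\right)\sum_{i\ge0,\ f+i\ge p}q^{-i}.$$
The total weight of the terms of $N^{(e)}$ is then at most
\begin{equation}\label{weight}
\left(1-\frac1q\right)\sum_{i\ge0}\frac32(f-e+i)q^{-i}=\frac32(f-e)+\frac3{2(q-1)}<\frac32(f-e)+1.
\end{equation}
We use this in two ways. First, by subadditivity of $s_q$, the total weight is an upper bound on $s_q(\lfloor N^{(e)}/q^{h-f}\rfloor)$. Second, if no term has position less than $f$, then the total weight equals $N^{(e)}/q^{h-f}$. In particular, the choice $e=f=0$ shows that $N<q^h$.

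Put $\psi(x)=4q\log_2(6x)$ for $x\ge1$. A nonnegative integer not exceeding $3x$ has digit sum at most $\psi(x)/4$. By (a) and (b), it follows that $s_q(N_s)\le\psi(j_s)$ if $j_s\ge1$. Of course $N_s=0$ if $j_s=0$. Fix an integer $\ell>10$, depending only on $q$, such that
$$\psi(\ell^2)\le\ell/10\qquad\text{and}\qquad\sqrt x\ge5\psi(x)+2\quad\text{for all }x\ge\ell^2.$$
Call a level \textit{long} if $j_s\ge\ell^2$. A \textit{window} is a set of positions $\{e+1,\dots,e+\ell\}$ with $\ell\mid e$ and $0\le e\le h-\ell$. Let $W$ be the number of windows in which all digits of $N$ equal $q-1$, and let $Z$ be the number of those in which all digits equal $0$. We claim that
\begin{equation}\label{WZ}
2W\le2\sum_{s\text{ long}}\psi(j_s)\le Z.
\end{equation}

\textit{The first inequality.} For a window $I=\{e+1,\dots,e+\ell\}$, let $\sigma_I(x)$ be the sum of the digits of $x$ in $I$. In an addition of two numbers the carry entering $I$ is at most $1$, so $\sigma_I(x+y)\le\sigma_I(x)+\sigma_I(y)+1$.

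Levels with $u_{s+1}\le e$ contribute multiples of $q^{h-e}$ and do not affect $I$. Levels with $u_{s-1}\ge e$ sum to $N^{(e)}$, and $\sigma_I(N^{(e)})<\frac32\ell+1$ by \eqref{weight} with $f=e+\ell$. The remaining levels satisfy $u_{s-1}<e<u_{s+1}$, and there are at most two of them. Suppose that no long level $s$ has a nonzero digit of $N_s$ in $I$. Then each remaining level has $\sigma_I(N_s)\le\ell/10$, and so
$$\sigma_I(N)\le\frac32\ell+1+\frac{2\ell}{10}+2<2\ell\le(q-1)\ell.$$
Thus every window counted by $W$ contains a nonzero digit of some $N_s$ with $s$ long. Each such $N_s$ has at most $\psi(j_s)$ nonzero digits, which proves the first inequality.

\textit{The second inequality.} Let $s$ be long, and put $e=u_{s-1}$ and $f=u_s$. The sum $N_1+\dots+N_{s-2}$ is divisible by $q^{h-e}$, and $N_{s-1}$ is divisible by $q^{h-f}$. The other levels sum to $N^{(e)}$, none of whose terms has position less than $f$. So the digits of $N$ in positions $e+1,\dots,f$ are the last $j_s$ digits of
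$$\frac{N_{s-1}}{q^{h-f}}+\left\lfloor\frac{N^{(e)}}{q^{h-f}}\right\rfloor.$$
By \eqref{weight} the second summand is at most $3j_s$. Hence at most $s_q(N_{s-1})+\psi(j_s)$ of these digits are nonzero. The positions $e+1,\dots,f$ contain at least $j_s/\ell-2\ge\sqrt{j_s}-2$ windows. Moreover, $s_q(N_{s-1})$ is at most $\psi(j_{s-1})$ if $s-1$ is long, and at most $\psi(j_s)$ otherwise. Summing over the long levels gives
$$Z\ge\sum_{s\text{ long}}\left(\sqrt{j_s}-2-3\psi(j_s)\right)\ge2\sum_{s\text{ long}}\psi(j_s).$$
This proves \eqref{WZ}.

Finally, for a uniformly random integer in $[0,q^h)$, the quantity $2W-Z$ is a sum of $\lfloor h/\ell\rfloor$ independent variables with values in $[-1,2]$ and mean $q^{-\ell}$. By Lemma \ref{hoeffding}, it is nonpositive with probability at most $2\exp(-\frac29q^{-2\ell}\lfloor h/\ell\rfloor)$. By \eqref{WZ} this event contains all tame numbers, and the lemma follows.
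\end{proof}

\subsection{Combination}\label{combination}

From now until the end of Section \ref{mainsection}, $k$ is sufficiently large in terms of $q$. For a constant $0<\eps<1/20$, let $r$ be the least integer such that $r\ge\eps k$ and $k-r$ is odd. We fix $\eps=\eps(q)$ so small that
$$\binom{k+6r+2}{6r+2}\le q^{c_0k/8}$$
for all large $k$. This is possible because $\binom{k+R}R\le(3(k+R)/R)^R$. Put
$$\eta=q^{-r/4}.$$

Let $\cR_h$ be the set of residues modulo $q^h$ of the numbers $\pm(N+P)$, where $N$ is $h$-tame, $P\ge0$ and $s_q(P)\le6r+2$. The number $P$ has at most $\binom{h+6r+2}{6r+2}$ possible residues. So Lemma \ref{tamecount} gives
\begin{equation}\label{Rsize}
|\cR_h|\le2q^{h-c_0k/8}\qquad\text{for }k/4\le h\le k.
\end{equation}

\begin{proposition}\label{general}
Let $n\ge r$ and $0\le m\le q^n$. There is an $m$-element set $G\subseteq\ff_q^n$ such that every flat $F$ of dimension $d\le k$ has at least one of the following properties:
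\begin{enumerate}[label=(\roman*)]
\item the density of $G$ in $F$ differs from $m/q^n$ by less than $\eta$;
\item the residue of $|G\cap F|$ modulo $q^h$ lies in $\cR_h$ for some $h\ge0$ with $d-r\le h\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both properties are preserved when $G$ is replaced by its complement, so we may assume $m\le q^n/2$. Write
$$m=m_0q^{n-r}+\sum_{i=r+1}^{\min(n,r+b)}a_iq^{n-i}+m',\qquad0\le a_i<q,\quad0\le m'<q^{n-r-b}.$$
Take $X$ and $Y$ from Lemma \ref{random} with this $m_0$ and with $K=qb$. Here $K\le q^{r/20}$, since $K=O(k)$ and $r\ge\eps k$. The set $G$ consists of three parts:
\begin{itemize}
\item the cells of depth $r$ over the points of $X$;
\item $a_i$ cells of depth $i$ for each $i$ in the sum, all lying over distinct points of $Y$;
\item the set $\{y_0\}\times T$, where $y_0$ is one further point of $Y$ and $T\subseteq\ff_q^{n-r}$ is the set of size $m'$ from Proposition \ref{sparse}.
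\end{itemize}
There are enough points in $Y$ because $\sum a_i\le(q-1)b<K$. Clearly $|G|=m$.

Let $A$ be the projection of $F$ to the first $r$ coordinates. Suppose first that $\dim A\ge3r/4$. The density of $G$ in $F$ lies between the densities of $X$ and $X\cup Y$ in $A$. It therefore differs from $m/q^n$ by at most $\eta/2+Kq^{-3r/4}+q^{-r}<\eta$, and (i) holds.

Suppose now that $\dim A<3r/4$, and put $h=d-\dim A$. By \eqref{cell}, the first part of $G$ contributes a multiple of $q^h$ to $|G\cap F|$. The flat $F$ meets fewer than $6r$ cells of the second part, and each contributes a power of $q$. Finally, $F$ meets the cell over $y_0$ in an $h$-flat or not at all. So the third part contributes an $h$-tame number and at most two powers of $q$. Hence (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Let $S$ be the set in Proposition \ref{general}. For $k$-flats, property (i) allows at most $2\eta q^k+1$ intersection sizes. By \eqref{Rsize}, property (ii) allows at most $2(r+1)q^{k-c_0k/8}$ sizes below $q^k$. The total is at most $q^{(1-c)k}$ for a suitable $c=c(q)>0$.
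\end{proof}

\section{Avoiding a given intersection size with sets of every size}\label{mainsection}

We keep the parameters of Section \ref{combination}. Since $k-r$ is odd, the numbers
$$\nu=\frac{k-r+1}2,\qquad J=r+\nu$$
are integers. They satisfy $r+2\nu=k+1$, $k-J=\nu-1$ and $k-J-r\ge k/4$. Let $\Gamma$ be the set of sums of at most four numbers $\pm q^i$ with $0\le i\le k$. Then $0\in\Gamma$ and $|\Gamma|\le(2k+3)^4$.

\subsection{Typical values of $t$}

\begin{definition}
An integer $0\le t<q^k$ is \textit{typical} if the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item For all $g\in\Gamma$ and $k/4\le h\le k$, the residue of $t-g$ modulo $q^h$ is not in $\cR_h$.
\item For all $g\in\Gamma$ and $0\le e<j\le J$, we have $\left\|\dfrac{t-g}{q^{k-e}}-\dfrac t{q^{k-j}}\right\|>2q\eta$.
\item $\|t/q^k\|>2q\eta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
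For some $c=c(q)>0$, all but at most $q^{(1-c)k}$ of the integers $0\le t\le q^k$ are typical.
\end{lemma}

\begin{proof}
Choose $t$ uniformly from $[0,q^k)$. By \eqref{Rsize}, condition (T1) fails with probability at most $2k|\Gamma|q^{-c_0k/8}$.

For fixed $g,e,j$, the expression in (T2) is
$$\left\|\frac{(q^{j-e}-1)t+g}{q^{k-e}}\right\|.$$
Since $q^{j-e}-1$ is coprime to $q$, the numerator is uniformly distributed modulo $q^{k-e}$. So (T2) fails with probability at most $k^2|\Gamma|(4q\eta+q^{J-k})$.

Condition (T3) fails with probability at most $4q\eta+q^{-k}$. All three bounds are exponentially small in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $t$ be typical, let $n>k$ and $0\le m\le q^n$, and put
$$\alpha=m/q^n,\qquad\theta=t/q^k.$$
By Lemma \ref{typical}, it suffices to construct an $m$-element set without a $[k,t]$-flat. We distinguish three cases according to the distance between $\alpha$ and $\theta$.

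\medskip
\textbf{Case 1.} $|\alpha-\theta|\ge\eta$.

Take the set of Proposition \ref{general}. A $[k,t]$-flat would have neither property (i), by the assumption of this case, nor property (ii), by (T1).

\medskip
In the other two cases we choose a depth $1\le j\le J$, a set $Q$ and a number $\gamma$, and then finish with a common argument. In both cases (T3) implies $\eta<\alpha<1-\eta$.

\medskip
\textbf{Case 2.} $\eta q^{-J}\le|\alpha-\theta|<\eta$.

Choose $1\le j\le J$ with $\eta\le q^j|\alpha-\theta|<q\eta$, and let $Q=\emptyset$ and $\gamma=0$.

\medskip
\textbf{Case 3.} $|\alpha-\theta|<\eta q^{-J}$.

Let $j=J$, $\gamma=1/q$ and
$$Q=\left\{x\in\ff_q^n:\ x_1=\dots=x_r=0,\ \ \sum_{i=1}^\nu x_{r+2i-1}x_{r+2i}=0\right\}.$$
This uses $r+2\nu=k+1\le n$ coordinates. By Lemma \ref{quadric},
$$\frac{|Q|}{q^{n-J}}=q^{\nu-1}+1-\frac1q.$$
On the other hand, a $k$-flat $F$ meets the cell $x_1=\dots=x_r=0$ either not at all or in a flat of dimension at least $k-r=2\nu-1$. So Lemma \ref{quadric} also shows that
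\begin{equation}\label{invisible}
|Q\cap F|\text{ is a sum of at most three numbers $\pm q^i$ with }k-J\le i\le k.
\end{equation}

\medskip
\textbf{The construction in Cases 2 and 3.} We have $|Q|\le q^{n-r}\le m$. Write
$$m-|Q|=m_0q^{n-j}+m_1,\qquad0\le m_1<q^{n-j},$$
and put $\beta=m_1/q^{n-j}$. In both cases $\beta\equiv q^j\alpha+\gamma\pmod1$. Consequently
\begin{equation}\label{beta}
\|\beta-q^j\theta\|\ge\eta\qquad\text{and}\qquad\|\beta-q^j\theta-\gamma\|<q\eta.
\end{equation}
In Case 2 this is the choice of $j$. In Case 3 it follows from $q^J|\alpha-\theta|<\eta$ and $1/q\ge2\eta$.

There are at least $m_0+1$ cells of depth $j$ disjoint from $Q$. In Case 2 this holds because $\alpha<1$. In Case 3 it holds because $m_0+1\le(1-\eta)q^J+1\le q^J-q^{J-r}$. Let $S$ be the union of $Q$, of $m_0$ of these cells, and of a set $G$ placed in one further such cell $C$. Here $G$ is the set of size $m_1$ given by Proposition \ref{general} in $C\cong\ff_q^{n-j}$, which applies since $n-j\ge r$. Then $|S|=m$.

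Suppose that $F$ is a $[k,t]$-flat of $S$. Put $e=e_j(F)\le j$ and $g=|Q\cap F|$, so that $g\in\Gamma$. By \eqref{cell},
$$t-g\equiv|G\cap F|\pmod{q^{k-e}}.$$
If $F\cap C=\emptyset$, this contradicts (T1), since $0\in\cR_{k-e}$. So $F\cap C$ is a flat of dimension $k-e$. If it has property (ii) of Proposition \ref{general}, we again contradict (T1), because there $k/4\le k-J-r\le h\le k-e$. Hence it has property (i), and we obtain
\begin{equation}\label{close}
\left\|\frac{t-g}{q^{k-e}}-\beta\right\|<\eta.
\end{equation}

If $e=j$, then $g/q^{k-e}$ is an integer: in Case 2 we have $g=0$, and in Case 3 we use \eqref{invisible}. Then \eqref{close} says that $\|q^j\theta-\beta\|<\eta$, contradicting the first part of \eqref{beta}.

If $e<j$, put $g'=g+\gamma q^{k-e}$. We have $g'\in\Gamma$, trivially in Case 2 and by \eqref{invisible} in Case 3. Now \eqref{close} and the second part of \eqref{beta} give
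$$\left\|\frac{t-g'}{q^{k-e}}-\frac t{q^{k-j}}\right\|<\eta+q\eta,$$
contradicting (T2). So $S$ has no $[k,t]$-flat. \qed

\begin{proof}[Proof of Corollary \ref{proj}]
Let $B$ be the set of exceptional values in Theorem \ref{main}, and note that $0\in B$. Let $v_k$ be the number of points of $\PG(k,q)$, and take $0\le t\le v_k$ with $t\notin B$ and $v_k-t\notin B$. This excludes at most $2|B|$ values.

Regard $\AG(n,q)$ as the complement of a hyperplane in $\PG(n,q)$. A $k$-dimensional projective subspace meets it in a $k$-flat or not at all. So for every size up to $q^n$, there is a subset of $\AG(n,q)$ avoiding the intersection size $t$, and another avoiding $v_k-t$. (Values above $q^k$ are avoided automatically.) A set of more than $q^n$ points has a complement of fewer than $q^n$ points. The complements of the sets of the second kind therefore cover the remaining sizes.
\end{proof}

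\section{The density of the spectrum for an arbitrary pair}\label{densitysection}

\subsection{Avoiding $[k,t]$-flats with lexicographic constructions}

We use the $q$-ary form of the lexicographic construction of \cite{KN}.

\begin{definition}
Let $m=\sum_{i=1}^na_iq^{n-i}$ with $0\le a_i<q$. The set $\cL_m\subseteq\ff_q^n$ consists, for each $i$, of $a_i$ cells of depth $i$ over vectors $(0,\dots,0,v)$ with $v\ne0$. Thus $|\cL_m|=m$.

For a set $D$ of digits, define $\cE_0(D)=\{0,1\}$ and
$$\cE_d(D)=\{0,q^d\}\cup\bigcup_{a\in D}\left(aq^{d-1}+\cE_{d-1}(D)\right)\qquad(d\ge1).$$
\end{definition}

\begin{lemma}\label{lex}
If all the digits $a_i$ lie in $D$, then every $d$-flat meets $\cL_m$ in a number of points belonging to $\cE_d(D)$. For $d\ge1$, this number is $0$, or $q^d$, or lies between $aq^{d-1}$ and $(a+1)q^{d-1}$ for some $a\in D$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $d=0$ is trivial. If $x_1$ is a nonzero constant on the flat $F$, then $|\cL_m\cap F|$ is $0$ or $q^d$. If $x_1$ vanishes on $F$, we apply the induction hypothesis in the hyperplane $x_1=0$. Otherwise $F$ has $a_1q^{d-1}$ points of $\cL_m$ outside this hyperplane, and meets the hyperplane in a $(d-1)$-flat, to which the induction hypothesis applies. The last assertion holds because all elements of $\cE_{d-1}(D)$ lie between $0$ and $q^{d-1}$.
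\end{proof}

The next two proofs rest on the same fact: the sizes with restricted digits are rare, but sums of a few of them fill an interval.

\begin{proof}[Proof of Theorem \ref{uniform}(i)]
By \eqref{compl} we may assume $t\ge q^k/2$. Then $\tau=\lfloor t/q^{k-1}\rfloor$ satisfies $4\le\tau\le q-1$. Let $D$ consist of all digits except $\tau-1$ and $\tau$. Every digit is a sum of two elements of $D$, since $\tau-1=(\tau-2)+1$ and $\tau=(\tau-2)+2$.

Let $m=aq^{n-1}+m'$ with $0\le m'<q^{n-1}$ and $0\le a\le q-2$, and suppose that $a\notin\{\tau-2,\tau-1,\tau\}$. Write $m'=m_1+m_2$, where $m_1$ and $m_2$ have all their digits in $D$. Let $S$ consist of $a$ full cells of depth $1$, together with copies of $\cL_{m_1}$ and $\cL_{m_2}$ in two further cells of depth $1$.

A $k$-flat inside a cell is not a $[k,t]$-flat, by Lemma \ref{lex}. Any other $k$-flat has between $aq^{k-1}$ and $(a+2)q^{k-1}$ points of $S$, and $t$ is outside this range. The size $q^n$ does not force $[k,t]$ either. So only four values of $a$ remain, and $|Sp_q(n;k,t)|\le4q^{n-1}$.
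\end{proof}

\begin{proposition}\label{negative}
Let $0<t<q^k$. If $q=4$, assume that $t\ne4^k/2$. If $q=3$, assume that $t$ is not of the form $(3^k\pm3^j)/2$ with $0\le j\le k$. Then $\limsup_{n\to\infty}\rho_q(n;k,t)\le1-q^{2-q}$.
\end{proposition}

\begin{proof}
Let $n\ge q-2$ and $m<q^{n-q+2}$. Write $m=m_1+\dots+m_{q-1}$, where each $m_i$ has only the digits $0$ and $1$. Choose affinely independent points $y_1,\dots,y_{q-1}\in\ff_q^{q-2}$, and let
$$S=\bigcup_{i=1}^{q-1}\{y_i\}\times\cL_{m_i}.$$
Let $F$ be a $k$-flat and $e=e_{q-2}(F)$. If $e\ge1$, then $F$ meets at most $e+1$ of the cells over the $y_i$, so $|S\cap F|\le(e+1)q^{k-e}\le2q^{k-1}$. If $e=0$, then Lemma \ref{lex} shows that $|S\cap F|$ is $q^k$ or at most $2q^{k-1}$. In view of \eqref{compl}, this proves the proposition whenever $t$ or $q^k-t$ exceeds $2q^{k-1}$. That covers all the cases with $q\ge4$.

It remains to treat $q=3$ and $3^{k-1}\le t\le2\cdot3^{k-1}$. Write $\cE_d=\cE_d(\{0,1\})$. By Lemma \ref{lex}, the profile of $S$ lies in $\mathcal A=\cE_k\cup(\cE_{k-1}+\cE_{k-1})$. It suffices to show that $t$ and $3^k-t$ cannot both lie in $\mathcal A$. We need two facts. Both are clear for $d=0$, and we prove them by induction.

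\smallskip
(A) \textit{If $x,y\in\cE_d$ and $x+y\ge3^d$, then $x+y-3^d\in\cE_d$.}

This is clear if $x$ or $y$ is $3^d$. Otherwise $x=a3^{d-1}+x'$ and $y=a'3^{d-1}+y'$ with $a,a'\in\{0,1\}$ and $x',y'\in\cE_{d-1}$. If $a=a'=1$, then $x+y-3^d=x'+y'-3^{d-1}\in\cE_{d-1}\subseteq\cE_d$ by induction. If not, then $x+y\le3^d$, so $x+y-3^d=0$.

\smallskip
(B) \textit{If $x$ and $3^d-x$ lie in $\cE_d$, then $x=(3^d\pm3^j)/2$ for some $0\le j\le d$.}

The values $0$ and $3^d$ correspond to $j=d$. Otherwise both numbers are at most $2\cdot3^{d-1}$, hence both are at least $3^{d-1}$, and so both lie in $3^{d-1}+\cE_{d-1}$. Now apply the induction hypothesis to $x-3^{d-1}$.

\smallskip
Suppose that $t$ and $3^k-t$ lie in $\mathcal A$. By (A) and the definition of $\cE_k$, both lie in $3^{k-1}+\cE_{k-1}$. Applying (B) to $t-3^{k-1}$ with $d=k-1$ gives $t=(3^k\pm3^j)/2$, which was excluded.
\end{proof}

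\subsection{Finding $[k,t]$-flats}

\begin{proof}[Proof of Theorem \ref{densityone}]
Proposition \ref{negative} gives the necessity of the conditions. For $t\in\{0,q^k\}$ the density tends to $1$ by Theorem \ref{FK} and \eqref{compl}. Using \eqref{compl} again, it remains to consider $q\in\{3,4\}$ and $t=2q^{k-1}$.

By Proposition \ref{small}, there is a compact set $\mathcal D\subseteq[0,1]$ of measure zero which contains the density of every set without a $[1,2]$-flat, in every dimension. Fix $\delta>0$, and choose $d\ge1$ with $q^{-d}\le\delta^2/2$. Let $S\subseteq\ff_q^n$, $n\geq d$, have density at distance at least $\delta$ from $\mathcal D$.

By Lemma \ref{moments} and Chebyshev's inequality, the density of $S$ lies outside $\mathcal D$ in at least half of the $d$-flats. Each of these contains a $[1,2]$-flat. A $d$-flat has fewer than $q^{2d}$ lines, so at least a $q^{-2d}/2$ fraction of all lines are $[1,2]$-flats. By Corollary \ref{lift}, $S$ has a $[k,2q^{k-1}]$-flat once $n$ is large in terms of $k$ and $\delta$.

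The $\delta$-neighbourhood of $\mathcal D$ is a finite union of intervals, and its measure tends to $0$ with $\delta$. Hence $\rho_q(n;k,2q^{k-1})\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}(ii)]
Fix $\delta>0$, and let $S$ have density $\alpha$ with $\delta\le\alpha\le1/(q^\ell-1)-\delta$. Let $X$ be the number of points of $S$ in a random $\ell$-flat. By Lemma \ref{moments},
$$\Pr(X=1)\ge\mathbb EX-\mathbb E[X(X-1)]\ge\alpha q^\ell\left(1-(q^\ell-1)\alpha\right)\ge\delta^2.$$
For large $n$, Corollary \ref{lift} gives a $[k,q^{k-\ell}]$-flat. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}

Some exceptional values in Theorem \ref{main} are necessary. By Theorem \ref{uniform}(ii), Theorem \ref{FK} and \eqref{compl}, the $2k+2$ numbers $q^i$ and $q^k-q^i$, $0\le i\le k$, all have spectra of positive lower density. We do not know whether the number of values of $t$ that are not absolutely avoidable grows exponentially in $k$. The constant $c$ in our proof is very small, and we have not tried to optimize it.

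For $q=3$, Theorem \ref{densityone} leaves undecided the $2k-2$ values $t=(3^k\pm3^j)/2$ with $j\le k-2$. The first open case asks whether almost every size forces a plane with exactly four points in $\AG(n,3)$. It would also be interesting to know whether $\lim_{n\to\infty}\rho_q(n;k,t)$ always exists.

Finally, the proof shows why the binary field is different. In Lemma \ref{tamecount} we compare the largest digit $q-1$ with the number of cells that a flat can meet per dimension, which we kept at $3/2$. No evasive set can bring the latter number below $1$, since any $j$ points lie in a linear subspace of dimension $j$. Thus the method has room exactly when $q\ge3$.

\end{document}
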